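\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\sss}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}[1]{\mathbb{C}^{#1}}
\newcommand{\CP}[1]{\mathbb{CP}^{#1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Sphericity via incidence theorems]{Sphericity of a real hypersurface via an arbitrary incidence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kossovskiy proved that a real-analytic Levi-nondegenerate hypersurface in $\CC{2}$ is spherical exactly when its Segre--Webster varieties obey the Desargues theorem. We show that neither the dimension nor the choice of the theorem matters. In $\CC{N}$, $N\geq 2$, and in any signature, sphericity is equivalent to \emph{any one} incidence theorem with independent hypotheses, whether it concerns points and hyperplanes or the Hermitian polarity. For a non-spherical hypersurface we find the exact order to which the theorem fails. This gives a test for umbilical points and a sphericity criterion for smooth hypersurfaces.
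\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M\subset\CC{N}$, $N=n+1\geq2$, be a real-analytic Levi-nondegenerate hypersurface. Its model is the hyperquadric $\Q\subset\CP{N}$ of the same signature, given in the affine chart $\{(z,w)\}=\CC{n}\times\cx$ by
$$\phi_0:=\im w-\langle z,z\rangle=0,\qquad \langle z,z\rangle=\sum_{\alpha=1}^n\sigma_\alpha|z_\alpha|^2,\quad\sigma_\alpha=\pm1 .$$
A germ $(M,p)$ is \emph{spherical} if it is biholomorphic to a germ of $\Q$. The theory of Cartan \cite{cartan} and Chern--Moser \cite{chern} recognizes spherical germs by their curvature or their normal form, and the resulting conditions can be written as explicit differential equations \cite{merker,KZ}.

It is natural to ask for criteria in terms of the geometric objects attached to $M$. A strictly pseudoconvex $M\subset\CC{2}$ carries three invariant families of curves: chains, boundaries of stationary discs, and traces of Segre--Webster varieties. By the work of Faran \cite{faran} and of Bertrand, Della Sala and Lamel \cite{BDL1,BDL2}, $M$ is spherical if two of these families coincide. The closest predecessor of the present paper is the work \cite{kos} of Kossovskiy, whose terminology we follow. He proved that $M\subset\CC{2}$ is spherical if and only if its Segre--Webster varieties, regarded as ``lines'', satisfy the Desargues theorem. His proof uses that theorem to construct symmetries of the family, and so depends on the particular configuration.

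\smallskip

The aim of this paper is to show that \emph{every} incidence theorem, in every dimension, gives such a criterion. We first say what we mean by an incidence theorem.

Write $Q_\zeta=\{Z:\phi(Z,\bar\zeta)=0\}$ for the Segre--Webster variety of a point $\zeta$, where $\phi$ is a defining function of $M$. For $M=\Q$ this is the hyperplane with pole $\zeta$. A \emph{configuration} is a tuple of points $(Z_1,\dots,Z_q)$. An \emph{incidence} $\{i,j\}$ is the statement $Z_i\in Q_{Z_j}$, which is symmetric in $i,j$. We allow $i=j$, in which case it says that $Z_i\in M$. An incidence is one complex equation if $i\ne j$, and one real equation if $i=j$. A set of incidences is \emph{independent} at a configuration satisfying them if the system of these equations has surjective real differential there.

\begin{definition}
Fix a set $I$ of incidences (the \emph{hypotheses}) and an incidence $\{i_0,j_0\}$ (the \emph{conclusion}). A configuration is \emph{admissible} if:

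\smallskip
\noindent (A1) the hypotheses hold and are independent;

\smallskip
\noindent (A2) the conclusion does not repeat a hypothesis, that is, $\{Z_{i_0},Z_{j_0}\}\neq\{Z_i,Z_j\}$ for all $\{i,j\}\in I$.
\smallskip

\noindent One may add to this list finitely many nondegeneracy conditions, saying that certain points are distinct, that certain incidences fail, or that certain varieties through a point of the configuration are transversal there. These data form an \emph{incidence theorem} if, for $M=\Q$, admissible configurations exist and all of them satisfy the conclusion.
\end{definition}

Here are some examples.

\smallskip
\noindent (a) A theorem on distinct points and distinct hyperplanes of $\CP{N}$ takes this form when each hyperplane is replaced by its pole. Suppose that its figure can be drawn one element at a time, each new element being subject to transversal conditions. Then the Jacobian matrix of the hypotheses is block triangular, and (A1) holds. Condition (A2) holds after a generic projective transformation. For $N=2$ this covers the theorems of Desargues and Pappus, the little Desargues theorem, and the uniqueness of the harmonic conjugate.

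\smallskip
\noindent (b) For $N\geq3$: if three distinct points lie on $N-1$ transversal hyperplanes, then any other hyperplane through two of them contains the third.

\smallskip
\noindent (c) The following theorem for $N=2$ involves the hypersurface itself. Take four curves $K_1,\dots,K_4$ of the family through a point $X\in M$, and two curves $L,L'$ not through $X$. If the eight points $K_i\cap L$, $K_i\cap L'$ are distinct and seven of them lie on $M$, then so does the eighth. This is an analogue of Wilbrink's condition for finite unitals \cite{wilbrink}; it is checked in Section 5.

\smallskip

Incidence and admissibility are biholomorphic invariants, so a spherical germ satisfies every incidence theorem. Our main result is that a single one suffices for the converse.

\begin{theorem}\label{main}
Let $M\subset\CC{N}$, $N\geq2$, be a real-analytic Levi-nondegenerate hypersurface, let $p\in M$, and let $\T$ be any incidence theorem for the hyperquadric of the same signature. Then $(M,p)$ is spherical if and only if the conclusion of $\T$ holds for all admissible configurations in some neighborhood of $p$.

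If $N=2$ and $Z_1\in M$ is among the hypotheses, it is enough to consider configurations with $Z_1=p$.
\end{theorem}

For $N=2$ and the Desargues theorem, this recovers the result of \cite{kos}. The last assertion applies, for example, to the little Desargues theorem with the fixed center $p$ and the fixed axis $Q_p$.

We obtain Theorem \ref{main} by measuring how far $\T$ is from being true. Give $z$ the weight $1$ and $w$ the weight $2$, and put $\delta_t(z,w)=(tz,t^2w)$. Choose any holomorphic coordinates centered at $p$, and any defining function, such that $\phi=\phi_0+(\text{terms of weight}\geq3)$. Let $x\in(\CC{N})^q$ be admissible for $\Q$. A \emph{family of shape $x$} is a family of configurations $Z^t$, $t\to0+$, which satisfy the hypotheses of $\T$ for $M$, and for which $\delta_t^{-1}Z^t\to x$. Its \emph{defect} is the number $\phi(Z^t_{i_0},\overline{Z^t_{j_0}})$. Let $\G$ be the pseudo-unitary group preserving $\Q$.

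\begin{theorem}\label{defect}
Suppose that $(M,p)$ is not spherical, and let $m$ be the lowest weight of a term by which its Chern--Moser normal form differs from $\Q$. For every incidence theorem and every $x\in(\CC{N})^q$ admissible for $\Q$, families of shape $x$ exist. Each of them is admissible for small $t$ and has defect
$$\Delta(x)\,t^m+o(t^m),$$
where $\Delta(x)$ does not depend on the family. Moreover, $\Delta(\gamma x)\neq0$ for all $\gamma$ in an open dense subset of $\G$.
\end{theorem}

Put $\kappa=6$ if $N=2$, and $\kappa=4$ if $N\geq3$. Then $m\geq\kappa$, and $m>\kappa$ precisely when $p$ is umbilical, that is, when the CR curvature vanishes at $p$. This condition involves only the $\kappa$-jet of $M$, and a smooth hypersurface is locally CR-equivalent to $\Q$ exactly when all its points are umbilical \cite{chern}. Thus Theorem \ref{defect} immediately gives an asymptotic criterion which does not need analyticity.

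\begin{corollary}
Let $M\subset\CC{N}$ be a $C^\infty$ Levi-nondegenerate hypersurface, and fix an incidence theorem for its signature. At $p\in M$, compute defects with the Taylor polynomial of degree $\kappa$ of the defining function. Then $p$ is umbilical if and only if all defects are $o(t^\kappa)$. In particular, $M$ is locally CR-equivalent to $\Q$ if and only if this holds at every point.
\end{corollary}

The method also applies to families of curves that do not come from a hypersurface. Let $\mathbb K=\mathbb R$ or $\cx$. A \emph{transverse family} \cite{kos} is the family of local solutions of an equation $w''=\Phi(z,w,w')$, with $\Phi$ smooth if $\mathbb K=\mathbb R$ and holomorphic if $\mathbb K=\cx$. Incidence theorems on distinct points and distinct lines of $\mathbb{KP}^2$, and admissible configurations of points and curves, are defined as above.

\begin{theorem}\label{ode}
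Fix any incidence theorem of $\mathbb{KP}^2$. A transverse family satisfies it near a given line element if and only if it is equivalent near that element to the family of straight lines.
\end{theorem}

\begin{remark}
Theorem \ref{main} becomes false if either (A1) or (A2) is omitted. We prove this in Section 5, where we also give a substitute for dependent incidences and state a question that we leave open.
\end{remark}

\begin{remark}
The notion of a stress, on which the proof rests, comes from rigidity theory. For point-line configurations, its projective invariance and its connection with incidence theorems are studied in \cite{stress}. Isolating one term of a functional equation by its poles is familiar from web geometry. The new ingredient is Proposition \ref{key}: a single nonzero stress, moved by the projective group, detects every nontrivial deformation of the family of hyperplanes.
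\end{remark}

Section 2 recalls the facts we need on Segre--Webster varieties and the normal form. Section 3 is purely algebraic and ends with Proposition \ref{key}. The three theorems are proved in Section 4, and Section 5 contains examples and complements.

\section{Background material: Segre--Webster varieties and the normal form}

A real-analytic defining function of $M$ extends near $p$ to a function $\phi(Z,\bar\zeta)$, holomorphic in $(Z,\bar\zeta)$, with $\overline{\phi(Z,\bar\zeta)}=\phi(\zeta,\bar Z)$. Hence $Z\in Q_\zeta$ if and only if $\zeta\in Q_Z$. Changing the defining function, or applying a local biholomorphism, multiplies $\phi$ by a nowhere vanishing factor. This gives the invariance of incidence and admissibility used above. See \cite{webster,ber} for details.

For $\zeta=(\xi,\tau)$, the variety $Q_\zeta$ of the hyperquadric is the hyperplane
\begin{equation}\label{polar}
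w=b+a\cdot z,\qquad\text{where}\quad a_\alpha=2i\sigma_\alpha\bar\xi_\alpha,\quad b=\bar\tau .
\end{equation}
Let $\mathcal P\cong\cx[z,a,b]$ be the space of polynomial functions on the manifold
$$\mathcal M_0=\{(z,w,a,b):\ w=b+a\cdot z\}.$$
We give $a$ the weight $1$ and $b$ the weight $2$. An element of $\mathcal P$ is called \emph{trivial} if it can be written as
\begin{equation}\label{trivial}
g(z,w)+a\cdot f(z,w)+\mu(a,b)+z\cdot\lambda(a,b)
\end{equation}
with polynomials $g,\mu$ and vectors of polynomials $f,\lambda$. These are the first order changes in the equation of $\mathcal M_0$ caused by changes of coordinates and of parameters. They form a graded subspace $\mathcal V\subset\mathcal P$.

We use two results of Chern and Moser \cite[Lemma 2.1, Theorems 2.2 and 3.5]{chern}. First, a real-analytic hypersurface $\phi_0+(\text{weight}\geq3)=0$ can be brought to the normal form
\begin{equation}\label{nf}
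\im w=\langle z,z\rangle+F(z,\bar z,\re w),\qquad F=\sum_{k,l\geq2}F_{kl},
\end{equation}
where $F_{kl}$ has bidegree $(k,l)$ in $(z,\bar z)$ and $\tr F_{22}=\tr^2F_{32}=\tr^3F_{33}=0$. This is done by a biholomorphism $(z,w)\mapsto(z+f,w+g)$, with $f$ of weight $\geq2$ and $g$ of weight $\geq3$. Second, no nonzero series $F$ satisfying these conditions has the form
\begin{equation}\label{image}
\re\bigl(g(z,w)+\langle f(z,w),z\rangle\bigr)\big|_{\Q}
\end{equation}
with holomorphic $f,g$.

If $(M,p)$ is not spherical, then $F\neq0$. Let $F_m$ be its nonzero part of lowest weight. We write
$$F_m(Z,\bar\zeta):=F_m\bigl(z,\bar\xi,(w+\bar\tau)/2\bigr).$$
By \eqref{polar}, the restriction of this function to pairs with $\phi_0(Z,\bar\zeta)=0$ is an element $h_M\in\mathcal P$.

\begin{lemma}\label{nontrivial}
The polynomial $h_M$ is not trivial.
\end{lemma}

\begin{proof}
Suppose that $h_M$ has the form \eqref{trivial}, which we may take homogeneous of weight $m$. Put $\zeta=Z\in\Q$. The first two terms of \eqref{trivial} then have the form $g+\langle f,z\rangle$, and the last two are the complex conjugate of such an expression. Taking real parts, we find that $F_m$ has the form \eqref{image}. Hence $F_m=0$, a contradiction.
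\end{proof}

\section{Stresses of projective configurations}

Let $E=\CC{N+1}$, with basis $e_0,\dots,e_N$. The point $(z,w)$ is represented by the vector $(1,z,w)$, and the hyperplane $w=b+a\cdot z$ by the covector $(b,a,-1)$. The origin is the line $\cx e_0$, and the hyperplane $\{w=0\}$ is $L_0=\operatorname{span}(e_0,\dots,e_n)$. Let $G=GL(E)$, and let $B\subset G$ be the subgroup preserving both $\cx e_0$ and $L_0$.

Throughout this section, $P_i\in E$ are finitely many nonzero, pairwise non-proportional vectors, and $\ell_j\in E^*$ are finitely many nonzero, pairwise non-proportional covectors.

\begin{definition}
A \emph{stress} is a complex matrix $\omega=(\omega_{ij})$ such that $\omega_{ij}=0$ unless $\ell_j(P_i)=0$, and
\begin{equation}\label{stress}
\sum_j\omega_{ij}\ell_j=0\ \text{ for all } i,\qquad \sum_i\omega_{ij}P_i=0\ \text{ for all } j .
\end{equation}
A pair $(P_i,\ell_j)$ is \emph{stressed} if $\omega_{ij}\neq0$. It is \emph{opposite} to $(e_0,L_0)$ if $P_i\notin L_0$ and $\ell_j(e_0)\neq0$.
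\end{definition}

Fix a stress $\omega$. For $\gamma\in G$ put $v_\alpha=\gamma^{-1}e_\alpha$, and let $\theta_0,\dots,\theta_N$ be the dual basis. If $\ell(P)=0$, the image of the pair $(P,\ell)$ under $\gamma$ is the point $\gamma(P,\ell)\in\mathcal M_0$ with coordinates
\begin{equation}\label{coord}
z_\alpha=\frac{\theta_\alpha(P)}{\theta_0(P)},\quad w=\frac{\theta_N(P)}{\theta_0(P)},\quad a_\alpha=-\frac{\ell(v_\alpha)}{\ell(v_N)},\quad b=-\frac{\ell(v_0)}{\ell(v_N)},
\end{equation}
whenever the denominators are nonzero. For $h\in\mathcal P$ we define a rational function on $G$ by
\begin{equation}\label{Lambda}
\Lambda_h(\gamma)=-\sum_{i,j}\omega_{ij}\,\theta_0(P_i)\,\ell_j(v_N)\,h\bigl(\gamma(P_i,\ell_j)\bigr),
\end{equation}
the sum being taken over the stressed pairs.

We have $\gamma\in B$ exactly when $v_0\in\cx e_0$ and $v_0,\dots,v_n$ span $L_0$. As $\gamma$ runs through $B$, the covector $\theta_0$ is subject only to $\theta_0(e_0)\ne0$, and $v_N$ only to $v_N\notin L_0$. So no denominator vanishes identically on $B$, and $\Lambda_h$ restricts to a rational function on $B$.

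\begin{lemma}\label{kills}
If $h$ is trivial, then $\Lambda_h\equiv0$.
\end{lemma}

\begin{proof}
For $h=g(z,w)+a\cdot f(z,w)$ and fixed $i$, the expression $\ell_j(v_N)h(\gamma(P_i,\ell_j))$ is linear in $\ell_j$ by \eqref{coord}. The sum over $j$ therefore vanishes by \eqref{stress}. For $h=\mu(a,b)+z\cdot\lambda(a,b)$ we sum over $i$ instead.
\end{proof}

To prove the converse, we first reduce to polynomials of a special form.

\begin{lemma}\label{reduce}
Suppose that $\Lambda_h|_B\equiv0$ for some $h\notin\mathcal V$. Then the same is true for a nonzero polynomial
\begin{equation}\label{special}
h=z_1^k\,a_n^l\sum_{s,r}c_{sr}\,w^sb^r,
\end{equation}
in which $k+s\geq2$ and $l+r\geq2$ whenever $c_{sr}\neq0$, and $kl=0$ if $n=1$.
\end{lemma}

\begin{proof}
Let $\mathcal H_{kl}$ be the space of polynomials of bidegree $(k,l)$ in $(z,a)$ annihilated by $\sum_\alpha\partial_{z_\alpha}\partial_{a_\alpha}$. The group $GL_n(\cx)$ acts by $(z,a)\mapsto(Az,aA^{-1})$. The nonzero spaces $\mathcal H_{kl}$ are irreducible and pairwise non-isomorphic, and $\cx[z,a]=\bigoplus(a\cdot z)^d\mathcal H_{kl}$ (see \cite[Chapter 12]{rudin}, with $a=\bar z$). If $n\geq2$, then $z_1^ka_n^l\in\mathcal H_{kl}$. If $n=1$, the nonzero spaces are those with $kl=0$, and they are spanned by this monomial. Since $a\cdot z=w-b$ on $\mathcal M_0$, we get
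$$\mathcal P=\bigoplus_{k,l,s,r}w^sb^r\,\mathcal H_{kl}.$$

If $k+s\leq1$, the elements of $w^sb^r\mathcal H_{kl}$ are combinations of $1$, $z_\alpha$ and $w=b+a\cdot z$ with coefficients in $\cx[a,b]$. So they are trivial. The same holds if $l+r\leq1$, by symmetry. Let $\mathcal N$ be the sum of all the other summands. Then $\mathcal P=\mathcal V+\mathcal N$.

The space $\mathcal K=\{h:\Lambda_h|_B\equiv0\}$ contains $\mathcal V$ by Lemma \ref{kills}, and it is larger than $\mathcal V$ by assumption. Hence $\mathcal K\cap\mathcal N\neq0$. This intersection is $GL_n(\cx)$-invariant, because $\gamma_A=\operatorname{diag}(1,A,1)$ lies in $B$ and $\Lambda_{h\circ\gamma_A}(\gamma)=\Lambda_h(\gamma_A\gamma)$. So it contains an irreducible submodule. By Schur's lemma, this submodule is $\psi(w,b)\,\mathcal H_{kl}$ for some $k,l$ and some polynomial $\psi\neq0$. It contains a polynomial \eqref{special}.
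\end{proof}

The next lemma is the main step. We send one point to infinity, then one of the hyperplanes through it, and look at the leading pole each time.

\begin{lemma}\label{poles}
Suppose that some stressed pair is opposite to $(e_0,L_0)$. Then $\Lambda_h|_B\not\equiv0$ for every nonzero $h$ of the form \eqref{special}.
\end{lemma}

\begin{proof}
Let the pair be $(P_1,\ell_1)$, and assume that $\Lambda_h|_B\equiv0$. By \eqref{coord} this means that, on $B$,
\begin{equation}\label{identity}
\sum_{i,j}\omega_{ij}\sum_{s,r}(-1)^rc_{sr}\,
\frac{\theta_1(P_i)^k\,\theta_N(P_i)^s}{\theta_0(P_i)^{k+s-1}}\cdot
\frac{\ell_j(v_n)^l\,\ell_j(v_0)^r}{\ell_j(v_N)^{l+r-1}}=0 .
\end{equation}
If $n=1$, we may assume that $l=0$. Indeed, interchanging $E$ with $E^*$, and $(v_0,v_1,v_2)$ with $(\theta_2,\theta_1,\theta_0)$, preserves the assumptions and interchanges $(k,s)$ with $(l,r)$.

\smallskip

\emph{Step 1: a hypersurface in $B$.} Consider
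$$\Sigma=\{\gamma\in B:\ \theta_0(P_1)=0\}.$$
The group $B$ is Zariski open in a linear space of matrices, and $\theta_0$ is the first row of $\gamma$. Hence $\Sigma$ is Zariski open in a linear subspace, and so is irreducible. We claim that
\begin{quote}
$(*)$ elements of $\Sigma$ exist with $v_0=e_0$, with any generic $v_N\in E$ and, if $n\geq2$, with any generic $v_n\in L_0$.
\end{quote}
Since $P_1\notin L_0$, for generic choices the vectors $e_0,P_1,v_N$ are linearly independent, together with $v_n$ if $n\geq2$. Choose $\theta_0$ equal to $1$ on $e_0$ and to $0$ on the other vectors. Then choose a basis $v_1,\dots,v_n$ of $L_0\cap\ker\theta_0$, ending with the given $v_n$ if $n\geq2$. This proves $(*)$.

None of the following functions vanishes identically on $\Sigma$.

\smallskip
\noindent (i) $\ell_j(v_N)$. This follows from $(*)$.

\smallskip
\noindent (ii) $\theta_0(P_i)$ for $i\neq1$. Indeed, on $\Sigma$ the covector $\theta_0$ is subject only to $\theta_0(P_1)=0$ and $\theta_0(e_0)\neq0$, and $P_i$ is not proportional to $P_1$.

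\smallskip
\noindent (iii) $\theta_N(P_1)$, since $\ker\theta_N=L_0$.

\smallskip
\noindent (iv) $\theta_1(P_1)$. For the elements in $(*)$, the vector $P_1$ lies in the span of $v_1,\dots,v_N$ and is not proportional to $v_N$. So one of $\theta_1(P_1),\dots,\theta_n(P_1)$ is nonzero. It remains to note that $\Sigma$ is preserved by permutations of $v_1,\dots,v_n$.

\smallskip

\emph{Step 2: the first pole.} Let $s$ be the largest index for which some $c_{sr}\neq0$. Multiply \eqref{identity} by $\theta_0(P_1)^{k+s-1}$ and restrict to $\Sigma$; this is legitimate by (i) and (ii). Since $k+s-1\geq1$, only the terms with $i=1$ and with this $s$ survive. By (iii), (iv) and the irreducibility of $\Sigma$, we can cancel their common factor $\theta_1(P_1)^k\theta_N(P_1)^s$. Using $(*)$, we obtain
\begin{equation}\label{second}
\sum_j\omega_{1j}\sum_r(-1)^rc_{sr}\,\frac{\ell_j(v_n)^l\,\ell_j(e_0)^r}{\ell_j(v_N)^{l+r-1}}=0
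\end{equation}
as an identity of rational functions of $(v_n,v_N)\in L_0\times E$. (For $n=1$ the variable $v_n$ does not occur, because $l=0$.)

\smallskip

\emph{Step 3: the second pole.} Let $r$ be the largest index with $c_{sr}\neq0$, so that $l+r-1\geq1$. Multiply \eqref{second} by $\ell_1(v_N)^{l+r-1}$, and let $v_N$ tend to a point of $\ker\ell_1$ lying on no other hyperplane $\ker\ell_j$. We get
$$\omega_{11}\,c_{sr}\,\ell_1(v_n)^l\,\ell_1(e_0)^r=0\qquad\text{for all } v_n\in L_0 .$$
For $v_n=e_0$ this contradicts $\omega_{11}\neq0$ and $\ell_1(e_0)\neq0$.
\end{proof}

We can now state the result of this section.

\begin{proposition}\label{key}
Let $\omega$ be a nonzero stress and $h\in\mathcal P$. Then $\Lambda_h\equiv0$ on $G$ if and only if $h$ is trivial. If $N=2$, or if some stressed pair is opposite to $(e_0,L_0)$, the same holds with $B$ in place of $G$.
\end{proposition}

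\begin{proof}
When an opposite stressed pair exists, both assertions follow from Lemmas \ref{kills}, \ref{reduce} and \ref{poles}. Moving the configuration by a generic $\gamma_0\in G$ makes all pairs opposite, and replaces $\Lambda_h(\gamma)$ by $\Lambda_h(\gamma\gamma_0)$. This proves the first assertion in general.

For $N=2$ an opposite stressed pair always exists. By \eqref{stress}, each nonzero row or column of $\omega$ has at least three nonzero entries. So some line other than $L_0$ belongs to a stressed pair. It does so with at least three points, and one of these, say $P_i$, is not on $L_0$. In turn, $P_i$ forms stressed pairs with at least three lines, and at most one of them passes through the origin.
\end{proof}

\section{Proof of the main results}

We first relate stresses to the equations of a configuration. For a set $J$ of incidences, let $W_J$ be the real vector space of Hermitian $q\times q$ matrices whose $(i,j)$ entry vanishes unless $\{i,j\}\in J$. We identify $W_J$ with its dual by $\omega(C)=\sum\omega_{ij}C_{ij}$. If $\psi(Z,\bar\zeta)$ is the complexification of a real function and $y\in(\CC{N})^q$, we denote by $\psi_J(y)\in W_J$ the matrix with entries $\psi(y_i,\bar y_j)$, $\{i,j\}\in J$.

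Let $x\in(\CC{N})^q$ satisfy the incidences $J$ for $\Q$. Call $\omega\in W_J$ a \emph{relation at $x$} if it annihilates the differential of $(\phi_0)_J$ at $x$. Write $x_i=(z^i,w^i)$ and $P_i=(1,z^i,w^i)$, and let $\ell_j=(b^j,a^j,-1)$ be the polar \eqref{polar} of $x_j$. Define $\Lambda_h$ by \eqref{Lambda}.

\begin{lemma}\label{relation}
A matrix $\omega\in W_J$ is a relation at $x$ if and only if it satisfies \eqref{stress}. In this case, for each $\gamma\in\G$ with $\gamma x\in(\CC{N})^q$, the matrix $\omega^\gamma_{ij}=\omega_{ij}\,\theta_0(P_i)\overline{\theta_0(P_j)}$ is a relation at $\gamma x$, and
\begin{equation}\label{pairing}
\omega^\gamma\bigl((F_m)_J(\gamma x)\bigr)=\Lambda_{h_M}(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
The function $\sum\omega_{ij}\phi_0(y_i,\bar y_j)$ is real, so it is critical at $x$ exactly when its holomorphic derivatives vanish there. Since $-2i\phi_0(Z,\bar x_j)=b^j+a^j\cdot z-w$, this means that $\sum_j\omega_{ij}(a^j,-1)=0$ for all $i$. In that case also
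$$\sum_j\omega_{ij}b^j=\sum_j\omega_{ij}(w^i-a^j\cdot z^i)=0.$$
So the condition is the first half of \eqref{stress}. The second half is its complex conjugate, because $\omega$ is Hermitian.

As $\gamma$ preserves the Hermitian form, the normalized vectors and covectors of $\gamma x$ are $\gamma P_i/\theta_0(P_i)$ and $\ell_j\gamma^{-1}/\overline{\theta_0(P_j)}$. Thus $\omega^\gamma$ satisfies \eqref{stress} for $\gamma x$. Also $\ell_j(v_N)=-\overline{\theta_0(P_j)}$, which gives \eqref{pairing}.
\end{proof}

The points $x_i$ need not be distinct. If we identify equal points and add up the corresponding rows and columns of a relation $\omega$, we get a stress in the sense of Section 3, with the same functions $\Lambda_h$. We call it the \emph{reduced stress} of $\omega$.

Let $\G_0\subset\G$ be the stabilizer of the origin. The polar of the origin is $L_0$, and the Lie algebras of $\G$ and $\G_0$ are real forms of those of the connected groups $G$ and $B$. Hence a nonzero rational function on $G$, or on $B$, is finite and nonzero on an open dense subset of $\G$, or of $\G_0$ respectively.

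\begin{proof}[Proof of Theorem \ref{defect}]
Let $T$ be the normalizing map of Section 2. Then $\delta_t^{-1}T\delta_t$ tends to the identity locally uniformly, and the old and new defining functions differ by a factor equal to $1$ at the origin. So $T$ changes neither shapes nor the leading terms of defects, and we may assume that $\phi=\phi_0-F$ as in \eqref{nf}. The hypersurface $\delta_t^{-1}M$ is then defined by
\begin{equation}\label{scaled}
\phi^t(Z,\bar\zeta):=t^{-2}\phi(\delta_tZ,\overline{\delta_t\zeta})=\phi_0(Z,\bar\zeta)-t^{m-2}F_m(Z,\bar\zeta)+O(t^{m-1}).
\end{equation}
On compact sets this function is real-analytic in all variables, including $t$ near $0$.

Let $J$ consist of the hypotheses and the conclusion. Accordingly, write $W_J=W'\oplus W''$ and
$$(\phi^t)_J=(\Phi'_t,\Phi''_t),\qquad (F_m)_J=(h',h'').$$
By (A1), $\Phi'_0$ is a submersion at $x$. The implicit function theorem gives solutions $y^t=x+O(t^{m-2})$ of $\Phi_t'=0$, and $\delta_ty^t$ is a family of shape $x$. The remaining conditions of admissibility are open, and $\phi^t\to\phi_0$ in $C^1$. Hence every family of shape $x$ is admissible for small $t$.

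For the same reason, all solutions of $\Phi_0'=0$ near $x$ are admissible for $\Q$, and so satisfy $\Phi''_0=0$. Since $\Phi_0'$ is a submersion, near $x$ we can write
$$\Phi_0''(y)=A(y)\,\Phi_0'(y)$$
with linear maps $A(y):W'\to W''$ depending smoothly on $y$. By \eqref{scaled},
$$\Phi''_t-A\Phi'_t=t^{m-2}D+O(t^{m-1}),\qquad D:=Ah'-h''.$$
For any family $Z^t$ of shape $x$, evaluate this at $\delta_t^{-1}Z^t$, where $\Phi'_t$ vanishes. We find that the defect is $\Delta(x)t^m+o(t^m)$, with $\Delta(x)=D(x)_{i_0j_0}$.

It remains to prove the last assertion. Since $d\Phi_0''(x)=A(x)\,d\Phi_0'(x)$ and $d\Phi'_0(x)$ is onto, $\omega=(\omega',\omega'')$ is a relation at $x$ exactly when $\omega'=-\omega''\circ A(x)$. Therefore every relation satisfies
\begin{equation}\label{formula}
\omega\bigl((F_m)_J(x)\bigr)=-\omega''\bigl(D(x)\bigr),
\end{equation}
and there is a relation $\omega$ with $\omega_{i_0j_0}=1$. By (A2), no hypothesis contributes to the entry of its reduced stress at the pair $(x_{i_0},x_{j_0})$. This entry is thus $1$ or $2$, and the reduced stress is nonzero. Lemma \ref{nontrivial} and Proposition \ref{key} give $\Lambda_{h_M}\not\equiv0$.

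Finally, apply \eqref{formula} to the admissible configuration $\gamma x$ and the relation $\omega^\gamma$. Together with \eqref{pairing}, it shows that
\begin{equation}\label{implies}
\Lambda_{h_M}(\gamma)\neq0\quad\Longrightarrow\quad\Delta(\gamma x)\neq0 .
\end{equation}
The left-hand side holds on an open dense subset of $\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity was explained in the Introduction. Suppose that $(M,p)$ is not spherical. Take a configuration $x$ admissible for $\Q$, and move it into the affine chart by an element of $\G$. By Theorem \ref{defect} we may assume that $\Delta(x)\ne0$. A family of shape $x$ then gives admissible configurations, arbitrarily close to $p$, which violate the conclusion.

Now let $N=2$ and $\{1,1\}\in I$. Since $\G$ is transitive on $\Q$, we may take $x_1=0$, and move $x$ into the affine chart by an element of $\G_0$. With $\omega$ as in the preceding proof, Proposition \ref{key} gives $\Lambda_{h_M}|_B\not\equiv0$. By \eqref{implies}, after applying another element of $\G_0$ we have $x_1=0$ and $\Delta(x)\neq0$.

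By transitivity again, $y\mapsto y_1$ is a submersion of the manifold $\{\Phi_0'=0\}$ into $\Q$. Hence the system consisting of the equation $y_1=0$ and all the hypotheses except $\{1,1\}$ has surjective differential at $x$. Solve this system for $\phi^t$ by the implicit function theorem. The omitted hypothesis holds automatically, because $0\in M$. We obtain a family of shape $x$ with $Z_1^t=p$, and its defect is nonzero for small $t$.
\end{proof}

\begin{remark}
The same argument allows us to fix $Z_1=p$ when $N\geq3$, provided that some configuration admissible for $\Q$ has $Z_{i_0},Z_{j_0}\notin Q_{Z_1}$. The conclusion then gives a stressed pair opposite to $(e_0,L_0)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ode}]
Only sufficiency needs proof. Fix any line element in the neighborhood where the theorem holds. Choose coordinates in which it lies at the origin and its curve is $\{w=0\}$, and parametrize the curves by $b=w(0)$, $a=w'(0)$. For $m=3$, the family then has the form
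\begin{equation}\label{family}
w=b+az+h(z,a,b)+(\text{terms of weight}>m),
\end{equation}
with $h$ homogeneous of weight $m$.

Suppose that \eqref{family} holds for some $m\geq3$. We rescale the points and the parameters by $\delta_t$ and argue as in the proof of Theorem \ref{defect}, with $GL_3(\mathbb K)$ in place of $\G$. The computation in Lemma \ref{relation} shows that linear relations among the differentials of the equations $w^i=b^j+a^jz^i$ are stresses, and the incidence theorem provides a nonzero one. All defects vanish, so $\Lambda_h$ vanishes on $GL_3(\mathbb K)$, and hence on $G$.

By Proposition \ref{key}, $h$ has the form \eqref{trivial}. We may take $g,\mu$ of weight $m$ and $f,\lambda$ of weight $m-1$, with coefficients in $\mathbb K$. The change
$$z^*=z+f,\qquad w^*=w-g,\qquad a^*=a+\lambda,\qquad b^*=b+\mu$$
brings the family to the form \eqref{family} with $m+1$ in place of $m$. By induction, there are coordinates in which $\Phi$ vanishes at the chosen element to any prescribed order.

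An equation $w''=\Phi$ has two fundamental relative invariants, which depend on the $4$-jet of $\Phi$. It is locally equivalent to $w''=0$ if and only if both vanish identically (\cite{tresse}; see also \cite[Chapter 1, \S6]{arnold}). We have shown that both vanish at the chosen element, which was arbitrary.
\end{proof}

\section{Examples and complements}

We begin by checking example (c) of the Introduction. Let $\Q=\{\im w=|z|^2\}$, and send $X$ to infinity by an element of $\G$. Then $K_i=\{z=c_i\}$, $L=\{w=az+b\}$ and $L'=\{w=a'z+b'\}$. The point $K_i\cap L$ lies on $\Q$ exactly when $c_i$ lies on the circle $|z|^2=\im(az+b)$, and similarly for $L'$. Two circles with three common points coincide, which gives the conclusion.

The four conditions involving $L$ are independent in the variables $c_i$. The three involving $L'$ are independent in $(a',b')$, because three points of a circle are not collinear. The other hypotheses determine the remaining elements transversally. An admissible configuration is obtained by taking for $L'$ a real translate of $L$ in the variable $w$.

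\smallskip

Formula \eqref{formula} makes the defect computable. Consider example (b) for $N=3$, with $M$ in normal form and $m=4$. Let $\xi,\eta\in\CC{2}$ be nonzero vectors with $\langle\xi,\eta\rangle=0$. Take the points $(c_i\xi,0)$ and the poles $(d_j\eta,0)$, $i,j=1,2,3$, all distinct, and let the conclusion concern the third point and the third pole. The products of the numbers $\prod_{i'\neq i}(c_i-c_{i'})^{-1}$ and $\prod_{j'\neq j}(\bar d_j-\bar d_{j'})^{-1}$ form a stress, and we obtain
$$\Delta=-(c_3-c_1)(c_3-c_2)\,\overline{(d_3-d_1)(d_3-d_2)}\;F_{22}(\xi,\bar\eta,0).$$
Up to an elementary factor, this is the Chern--Moser tensor evaluated on two orthogonal directions.

\smallskip

We next turn to conditions (A1) and (A2). Without (A2), the definition would admit tautologies. For instance, if $A$ and $A'$ both lie on two distinct lines, then every line through $A$ contains $A'$. This holds locally for every Levi-nondegenerate $M\subset\CC{2}$. Independence cannot be omitted either.

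\begin{proposition}
For every $N\geq2$ and every signature, there is a statement ``the incidences $I$ among distinct points imply an incidence not in $I$'' which is true and not vacuous for $\Q$, and which is also true for some non-spherical germ.
\end{proposition}

\begin{proof}
Consider the points $(z_1,0,\dots,0,w)$ and the hyperplanes $w=az_1+b$, with integers $1\leq z_1,a\leq d$, $1\leq b\leq d^2$ and $1\leq w\leq2d^2$. These $3d^3$ elements have $d^4$ incidences, and the poles of the hyperplanes differ from the points. Adjoin a disjoint copy of the Pappus theorem if $N=2$, or of example (b) if $N\geq3$, and keep its conclusion. For large $d$ we get a true, non-vacuous statement about $q$ distinct points, with $|I|>2Nq$.

Let $R$ be the space of real polynomials $\rho(Z,\bar Z)$ of degree $\leq q$ in each of $Z$ and $\bar Z$. For distinct points $y_1,\dots,y_q$, interpolation shows that $\rho\mapsto(\rho(y_i,\bar y_j))$ maps $R$ onto all Hermitian matrices. So the $\rho$ with $(\phi_0+\rho)_I(y)=0$ form an affine subspace of codimension at least $|I|$. As $y$ depends on $2Nq$ real parameters, the union of these subspaces is a semialgebraic set of dimension less than $\dim R$.

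Choose a small $\rho$ outside this union, and a point $p$ near $0$ on $M=\{\phi_0+\rho=0\}$. Then $(M,p)$ is Levi-nondegenerate, of the same signature as $\Q$. No configuration of distinct points satisfies $I$ for $M$, so the statement holds. A spherical germ does contain such configurations, so $(M,p)$ is not spherical.
\end{proof}

Thus an implication with dependent hypotheses may hold only because its hypotheses cannot be satisfied. If we ask instead whether a configuration survives the passage from $\Q$ to $M$, no assumption of independence is needed.

\begin{proposition}
Let $(M,0)$ be non-spherical and in normal form. Let $x\in(\CC{N})^q$ consist of distinct points satisfying a set $J$ of incidences for $\Q$. Denote by $d_t(x)\in[0,\infty]$ the distance from $x$ to the set of configurations satisfying $J$ for $\delta_t^{-1}M$. If $J$ is independent at $x$, then $d_t(x)=O(t^{m-2})$. Otherwise, for each $\gamma$ in an open dense subset of $\G$ there is $c>0$ such that
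$$d_t(\gamma x)\geq c\,t^{(m-2)/2}\qquad\text{for small } t>0.$$
\end{proposition}

\begin{proof}
The first assertion is the implicit function theorem. In the second case there is a relation $\omega\ne0$ at $x$. By Lemma \ref{nontrivial}, Proposition \ref{key} and \eqref{pairing}, after replacing $x$ by a generic $\gamma x$ we have $C:=\omega((F_m)_J(x))\neq0$. If $y$ is near $x$ and $(\phi^t)_J(y)=0$, then \eqref{scaled} gives
$$0=O(|y-x|^2)-t^{m-2}\bigl(C+O(|y-x|+t)\bigr),$$
and the estimate follows.
\end{proof}

\begin{remark}
One case remains open. Besides tautologies, (A2) excludes statements whose conclusion repeats a hypothesis in the model for a nontrivial reason, as when two different ruler constructions give the same point. Our proof uses (A2) only to find a nonzero reduced stress, so it applies to such a statement whenever one exists. If all reduced stresses vanish, then $\Delta\equiv0$ and the method gives no information. We do not know whether a non-spherical germ can satisfy a statement of this kind which fails for some other germ.
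\end{remark}

\begin{thebibliography}{99}

\bibitem{arnold} V. I. Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations}, 2nd ed., Springer, 1988.

\bibitem{ber} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, \emph{Real Submanifolds in Complex Space and Their Mappings}, Princeton University Press, 1999.

\bibitem{stress} L. W. Berman, S. Lundqvist, B. Schulze, B. Servatius, H. Servatius, K. Stokes and W. Whiteley, \emph{Projective rigidity of point-line configurations in the plane}, arXiv:2407.17836.

\bibitem{BDL1} F. Bertrand, G. Della Sala and B. Lamel, \emph{Extremal discs and Segre varieties for real-analytic hypersurfaces in $\CC{2}$}, arXiv:2009.06049.

\bibitem{BDL2} F. Bertrand, G. Della Sala and B. Lamel, \emph{A sphericity criterion for strictly pseudoconvex hypersurfaces in $\CC{2}$ via invariant curves}, arXiv:2501.08842.

\bibitem{cartan} \'E. Cartan, \emph{Sur la g\'eom\'etrie pseudo-conforme des hypersurfaces de l'espace de deux variables complexes}, Ann. Mat. Pura Appl. (4) 11 (1932), 17--90.

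\bibitem{chern} S. S. Chern and J. K. Moser, \emph{Real hypersurfaces in complex manifolds}, Acta Math. 133 (1974), 219--271.

\bibitem{faran} J. J. Faran, \emph{Lewy's curves and chains on real hypersurfaces}, Trans. Amer. Math. Soc. 265 (1981), 97--109.

\bibitem{kos} I. Kossovskiy, \emph{Sphericity of a real hypersurface via projective geometry}, arXiv:1510.03323.

\bibitem{KZ} I. Kossovskiy and D. Zaitsev, \emph{Sphericity and analyticity of a strictly pseudoconvex hypersurface in low regularity I}, arXiv:2506.20177.

\bibitem{merker} J. Merker, \emph{Vanishing Hachtroudi curvature and local equivalence to the Heisenberg sphere}, arXiv:0910.2861.

\bibitem{rudin} W. Rudin, \emph{Function Theory in the Unit Ball of $\CC{n}$}, Springer, 1980.

\bibitem{tresse} A. Tresse, \emph{D\'etermination des invariants ponctuels de l'\'equation diff\'erentielle ordinaire du second ordre $y''=\omega(x,y,y')$}, Hirzel, Leipzig, 1896.

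\bibitem{webster} S. M. Webster, \emph{On the mapping problem for algebraic real hypersurfaces}, Invent. Math. 43 (1977), 53--68.

\bibitem{wilbrink} H. Wilbrink, \emph{A characterization of the classical unitals}, Report ZW 157/81, Mathematisch Centrum, Amsterdam, 1981.

\end{thebibliography}

\end{document}
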